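\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{A constant term approach to the functional realization\\
of the Gelfand--Tsetlin base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible finite-dimensional representation of $\gl_n$ can be realized by
functions on $GL_n$. Artamonov expanded the Gelfand--Tsetlin vectors of this
realization in hypergeometric solutions $F_\gamma$ of the antisymmetrized
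Gelfand--Kapranov--Zelevinsky system, and conversely, with coefficients built
from hypergeometric constants. We give a short proof of both expansions. It
rests on a presentation of $F_\gamma$ as a constant term, which reduces the
problem to a change of variables in a power series. The values of the
coefficients printed in the original paper are incorrect already for $\gl_3$.
We give a counterexample and the correct values.

Bibliography: 10 items.
\end{abstract}

\section{Introduction}

The Gelfand--Tsetlin base dates from 1950 \cite{GT}. Thirteen years later Baird
and Biedenharn \cite{BB} found that for $\gl_3$ its vectors, written as
polynomials in minors of a matrix, are given by the Gauss hypergeometric
series.

An extension to all $n$ is due to Artamonov \cite{A1}. To a Gelfand--Tsetlin
diagram he attached a shift vector $\delta$ and a polynomial $F_\delta$ of
hypergeometric type, which solves the antisymmetrized
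Gelfand--Kapranov--Zelevinsky (A-GKZ) system. His main result
\cite[Theorems 5, 6]{A1} relates these polynomials to the Gelfand--Tsetlin
vectors $G_\delta$:
\begin{equation}\label{main}
F_\delta=\sum_{l\in\Z^k_{\ge0}}C_\delta^l\,G_{\delta-lr},\qquad
G_\delta=\sum_{l\in\Z^k_{\ge0}}S_\delta^l\,F_{\delta-lr}.
\end{equation}
The coefficients are hypergeometric constants, that is, values of Horn series
at the point $(1,\dots,1)$, or quotients of such constants.

In this paper we give a short proof of \eqref{main}, with explicit coefficients
of this kind, for every $n$, every highest weight and every shift vector
(Theorems \ref{t1}, \ref{t2} and Proposition \ref{phyp}). One part of the
original statement has to be corrected. In \cite{A1} the coefficient
$C^l_\delta$ is the series obtained there for the scalar product
$\langle F_\delta,F_{\delta-lr}\rangle$, and
\begin{equation}\label{printed}
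S^0_\delta=\frac1{C^0_\delta},\qquad
S^l_\delta=-\frac{C^l_\delta}{C^0_\delta\,C^0_{\delta-lr}}\quad(l\ne0).
\end{equation}
\emph{With these values both equalities \eqref{main} are false.} For the
highest weight $[5,2,0]$ they fail for every choice of $\delta$ for a certain
diagram (Section \ref{sex}). The reason is that \eqref{printed} is a step of
orthogonalization only when the lower functions $F_{\delta-lr}$ are already
orthogonal to each other. We keep the functions $F_\delta$ and the form of the
expansions, and we change the values of the coefficients.

The argument of \cite{A1} passes through a description of all polynomial
solutions of the A-GKZ system, an auxiliary base of $\Gamma$-series, the action
of the generators in that base, its comparison with the Gelfand--Tsetlin base
by raising operators, and an orthogonalization. This approach is extended to
the other classical series in \cite{A2}. None of these steps is needed below.
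We restrict the minors $a_X$ to triangular matrices and show that $F_\gamma$
represents the functional
$$f\mapsto\text{the constant term of }a^{-\gamma}f$$
(Section \ref{sF}). The vector $G_\delta$ represents an explicit differential
functional (Section \ref{sphi}), and this one can also be written as the
constant term of a product $\Phi f$. Then $S^l_\delta$ are the Taylor
coefficients of $a^\delta\Phi$ in suitable coordinates. From representation
theory we use only the standard facts recalled in Section \ref{spre}.

Several ingredients are known. The lattice, the functions $F_\gamma$, the
realization in independent variables with its scalar product, and the idea that
the Gelfand--Tsetlin base is the orthogonalization of the $F_\gamma$ come from
\cite{A1}. The relation between diagrams and diagonal terms of minors underlies
the toric degeneration of the flag variety \cite[Ch.~14]{MS}. The polynomials
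$w_q$ of Section \ref{sphi} are the classical semi-maximal vectors
\cite{BB,Zh}. Pairing with them step by step is a variant of the branching
kernel method for boson polynomials (see \cite{HH}). For monomial bases,
triangular relations with the Gelfand--Tsetlin base were proved by Molev and
Yakimova \cite{MY}, following Zhelobenko, and by Raghavan, Ravinder and
Viswanath \cite{RRV}, who use the same row-wise dominance as we do. These
proofs rely on lowering operators or on the Gelfand--Tsetlin formulas. To our
knowledge, Proposition \ref{pct} and the formula of Theorem \ref{t2} are new.

\begin{remark}
As in \eqref{main}, the sum in Theorem \ref{t2} is not restricted to those $l$
for which $\delta-lr$ corresponds to a diagram. The expansion that uses only
diagrams is given in Corollary \ref{cgram}. Its coefficients are determinants
of hypergeometric constants, and we do not claim that they are single Horn
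sums.
\end{remark}

\section{Preliminary facts}\label{spre}

Here we fix the notation and list the classical facts used below.

\subsection{Functions on the group}

The group $GL_q$ acts on functions of a $q\times q$ matrix by $(hf)(g)=f(gh)$.
Put $[p]=\{1,\dots,p\}$. For $X\subset[q]$ let $a_X(g)$ be the minor in the
rows $1,\dots,|X|$ and the columns $X$, with $a_\emptyset=1$. Let
$\mu_1\ge\dots\ge\mu_q\ge\mu_{q+1}=0$ be integers. The products that contain
$\mu_p-\mu_{p+1}$ minors of order $p$ for each $p$ span an irreducible
representation $V_\mu$ with the highest weight $\mu$ and the highest vector
$\Delta_\mu=\prod_pa_{[p]}^{\mu_p-\mu_{p+1}}$ (see \cite{Zh},
\cite[Ch.~8]{Fu}).

Fix such a weight $\lambda$ for $GL_n$ and put $V=V_\lambda$. Other highest
weights are obtained by multiplying by a power of the determinant.

A matrix $g$ near $1$ is the product of a lower unitriangular matrix and an
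upper triangular matrix $y(g)$. The first factor does not change the minors
$a_X$, so
\begin{equation}\label{gauss}
a_X(g)=a_X(y(g)),\qquad
y_{p,q}(g)=\frac{a_{[p-1]\cup\{q\}}(g)}{a_{[p-1]}(g)}\quad(p\le q).
\end{equation}

\subsection{Diagrams and the Gelfand--Tsetlin base}

An \emph{array} is a family of integers $M=(m_{p,q})_{1\le p\le q\le n}$. Its
rows are $M_q=(m_{1,q},\dots,m_{q,q})$, and we put $m_{q,q-1}=0$. A
\emph{diagram} is an array with $M_n=\lambda$ and
$m_{p,q}\ge m_{p,q-1}\ge m_{p+1,q}$ for $p<q$.

By the branching rule \cite{Zh}, the restriction of $V_\mu$ to $\gl_{q-1}$ is
the sum, without multiplicities, of the irreducible representations with the
highest weights $\nu$ such that $\mu_p\ge\nu_p\ge\mu_{p+1}$. Iteration splits
$V$ into lines indexed by diagrams. A non-zero vector of such a line is a
\emph{Gelfand--Tsetlin vector}.

A row $\mu$ \emph{dominates} a row $\nu$ if
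$\mu_1+\dots+\mu_p\ge\nu_1+\dots+\nu_p$ for all $p$ and the total sums are
equal. For arrays we write $K\preceq M$ if $K_n=M_n$ and $K_q$ dominates $M_q$
for every $q$. The direction of the order is chosen to agree with \cite{A1}.

\subsection{Independent variables and the scalar product}

On polynomials in any variables $z$ we use the bilinear form
$\langle f,f'\rangle=f(\partial/\partial z)f'|_{z=0}$. Distinct monomials are
orthogonal and $\langle z^x,z^x\rangle=x!$ in multi-index notation. Thus the
form is positive definite on real polynomials.

Take $N=2^n-1$ independent variables $A_X$, $\emptyset\ne X\subset[n]$, on
which $\gl_n$ acts as on the minors $a_X$. Let $P$ be the span of the monomials
that have degree $\lambda_p-\lambda_{p+1}$ in the variables with $|X|=p$, for
each $p$. (For $\lambda_n=0$, as in \cite{A1}, the variable $A_{[n]}$ does not
occur.) Below, $\sum_x$ is the sum over the exponents of these monomials. The
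substitution $A_X\mapsto a_X$ is a surjective homomorphism $\pi\colon P\to V$.

Both in the variables $g_{i,j}$ and in the variables $A_X$ the operator
$E_{i,j}$ is adjoint to $E_{j,i}$. Hence non-isomorphic irreducible
$\gl_q$-submodules are orthogonal. Since $\ker\pi$ is spanned by real
polynomials, $H=(\ker\pi)^\perp$ is a complementary submodule in $P$, and the
form is non-degenerate on it. So $\pi\colon H\to V$ is an isomorphism, and the
Gelfand--Tsetlin lines of $H$ are pairwise orthogonal. We prove \eqref{main} in
$H$. The formulas for functions on the group follow by applying $\pi$.

With a linear functional $\psi$ on $V$ we associate the polynomial
\begin{equation}\label{hat}
\widehat\psi=\sum_x\psi(a^x)\frac{A^x}{x!},\qquad\text{so that}\quad
\langle f,\widehat\psi\rangle=\psi(\pi f)\quad\text{for }f\in P.
\end{equation}
In particular $\widehat\psi\in H$.

\section{The Gelfand--Tsetlin lattice and triangular matrices}

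Let $e_X$ be the unit vectors of $\Z^N$. Define an additive map $\chi$ from
$\Z^N$ to arrays by
$$
\chi(e_X)_{p,q}=\begin{cases}1&\text{if }|X\cap[q]|\ge p,\\
0&\text{otherwise.}\end{cases}
$$
Its kernel is the Gelfand--Tsetlin lattice of \cite{A1}. A \emph{shift vector}
of an array $M$ is any $\delta\in\Z^N$ with $\chi(\delta)=M$.

\subsection{Minors as power series}

Let $y=(y_{p,q})$ be a generic upper triangular matrix. Put
$$
y^M=\prod_{p\le q}y_{p,q}^{\,m_{p,q}-m_{p,q-1}},\qquad
u_{p,q}=\frac{y_{p,q+1}\,y_{p+1,q}}{y_{p,q}\,y_{p+1,q+1}}\quad(1\le p<q<n).
$$
The map $M\mapsto y^M$ identifies arrays with Laurent monomials. Multiplication
by $u_{p,q}$ lowers $m_{p,q}$ by one and raises $m_{p+1,q}$ by one. Hence the
$u_{p,q}$ are multiplicatively independent, and
\begin{equation}\label{ord}
K\preceq M\iff y^{M-K}=u^l\ \text{ for some }l\ge0 .
\end{equation}

Consider a non-zero term $\pm y^K$ of the determinant $a_X(y)$. The row $K_q$
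consists of zeros and $|X\cap[q]|$ ones, which mark the rows of $y$ matched
with the columns $X\cap[q]$. For the diagonal term the ones come first and
$K=\chi(e_X)$. For every other term $K\succ\chi(e_X)$. Thus
$a_X(y)/y^{\chi(e_X)}$ is a polynomial in $u$ with the constant term $1$.
Expanding its negative powers in $u$ we get
\begin{equation}\label{lead}
a^x=y^{\chi(x)}\,(1+\text{terms of positive degree in }u),\qquad x\in\Z^N.
\end{equation}
We work in the ring of finite sums of series from $y^K\C[[u]]$, and $\CT$
denotes the coefficient of $y^0$. Under this sign the minors and the functions
from $V$ are always evaluated at $y$. By \eqref{ord} and \eqref{lead},
\begin{equation}\label{ct}
\CT a^x=0\ \text{ unless }\chi(x)\preceq0,\qquad
\CT a^x=1\ \text{ if }\chi(x)=0.
\end{equation}

\subsection{The vectors $v^\alpha$ and $r^\alpha$}\label{svr}

Call the sets $[p-1]\cup\{q\}$, $p\le q$, \emph{initial}. Every other non-empty
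subset of $[n]$ is uniquely written as
$$
Y_\alpha=[i-1]\cup\{j,j'\}\cup Z,\qquad \alpha=(i,j,j',Z),\quad i<j<j'<Z.
$$
Here $i$ is the least missing index and $Z$ may be empty. Let $k$ be the number
of these $\alpha$. Writing $e(\dots)$ for $e_{[i-1]\cup\{\dots\}\cup Z}$, put
\begin{gather*}
v^\alpha_+=e(i)+e(j,j'),\qquad v^\alpha_-=e(j)+e(i,j'),\qquad
v^\alpha_0=e(j')+e(i,j),\\
v^\alpha=v^\alpha_+-v^\alpha_-,\qquad r^\alpha=v^\alpha_0-v^\alpha_+ .
\end{gather*}
These are the vectors of \cite[Section 3]{A1}. Call the sum of the elements of
a set its \emph{height}. The following property is clear from the definition.
\begin{itemize}
\item[$(*)$] The coordinates of $v^\alpha$ and $-r^\alpha$ at $Y_\alpha$ equal
$1$. Their other non-zero coordinates are at sets of smaller height.
\end{itemize}
The three-term Pl\"ucker relation
$a^{v^\alpha_+}-a^{v^\alpha_-}+a^{v^\alpha_0}=0$ can be written as
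\begin{equation}\label{pl}
a^{-v^\alpha}=1+a^{r^\alpha}.
\end{equation}
Multiplying the diagonal terms of the minors one finds
\begin{equation}\label{chir}
\chi(v^\alpha)=0,\qquad
y^{\chi(r^\alpha)}=\frac{y_{i,j'}\,y_{i+1,j}}{y_{i,j}\,y_{i+1,j'}}
=u_{i,j}u_{i,j+1}\cdots u_{i,j'-1}.
\end{equation}

Call the indices $\alpha=(p,q,q+1,\emptyset)$ \emph{simple}. For them, on
triangular matrices,
\begin{equation}\label{simple}
a^{v^\alpha}=
\frac{y_{p,q}y_{p+1,q+1}-y_{p,q+1}y_{p+1,q}}{y_{p,q}y_{p+1,q+1}}=1-u_{p,q},
\qquad a^{r^\alpha}=\frac{u_{p,q}}{1-u_{p,q}}.
\end{equation}
We write $tv=\sum t_\alpha v^\alpha$ and $lr=\sum l_\alpha r^\alpha$. Let
$\bar v$ be the sum of the $v^\alpha$ over simple $\alpha$, and let
$\mathcal L\subset\Z^k_{\ge0}$ consist of the vectors supported on simple
indices. By \eqref{ord} and \eqref{chir}, every array $K\preceq\chi(\delta)$
equals $\chi(\delta-lr)$ for exactly one $l\in\mathcal L$. Only such $l$ will
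be needed in \eqref{main}. For the other $l$ our coefficients are zero.

\section{The functions $F_\gamma$ as constant terms}\label{sF}

Let $\gamma\in\Z^N$ and $\chi(\gamma)_n=\lambda$. The basic solution of the
A-GKZ system \cite[Section 5]{A1} is
\begin{gather}
F_\gamma(A)=\sum_{s\in\Z^k_{\ge0}}\ \sum_{t\in\Z^k}c(s,t)\,
\frac{A^{\gamma-sr+tv}}{(\gamma-sr+tv)!},\label{F}\\
c(s,t)=\prod_\alpha(-1)^{s_\alpha}
\frac{(t_\alpha+1)\cdots(t_\alpha+s_\alpha)}{s_\alpha!}
=\prod_\alpha\binom{-t_\alpha-1}{s_\alpha}.\notag
\end{gather}
The terms with a negative exponent are omitted.

\begin{propos}\label{pct}
One has $F_\gamma=\widehat{\psi}_\gamma$, where
$\psi_\gamma(f)=\CT(a^{-\gamma}f)$. In particular $F_\gamma\in H$.
\end{propos}

\begin{proof}
For $x\in\Z^N$ let $L(x)$ be the sum of $c(s,t)$ over the pairs with $s\ge0$
and $tv-sr=x$. This sum is finite: $s$ is bounded by \eqref{chir}, and the
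$v^\alpha$ are independent by $(*)$. The coefficient of $A^x/x!$ in $F_\gamma$
is $L(x-\gamma)$. So we must prove that $D(x)=L(x)-\CT a^x$ vanishes
identically.

{\bf 1.} Suppose that $x$ is supported on initial sets. The minors
$$a_{[p-1]\cup\{q\}}(y)=y_{1,1}\cdots y_{p-1,p-1}\,y_{p,q}$$
are multiplicatively independent monomials. Hence $\CT a^x$ is $1$ for $x=0$
and $0$ otherwise. The same holds for $L(x)$. Indeed, let $tv-sr=x$ with
$(s,t)\ne0$. Among the $\alpha$ with $(s_\alpha,t_\alpha)\ne0$ take one with
$Y_\alpha$ of the greatest height. By $(*)$ we have
$t_\alpha+s_\alpha=x_{Y_\alpha}=0$. So $s_\alpha>0$, and $c(s,t)$ has the
factor $\binom{s_\alpha-1}{s_\alpha}=0$. Thus $D(x)=0$.

{\bf 2.} For all $x$ and $\alpha$,
\begin{equation}\label{rec}
D(x-v^\alpha)=D(x)+D(x+r^\alpha).
\end{equation}
For $\CT a^x$ this relation follows from \eqref{pl}. For $L$ it follows from
Pascal's rule $c(s,t-1_\alpha)=c(s,t)+c(s-1_\alpha,t)$, where $1_\alpha$ is a
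unit vector and the last term is zero if $s_\alpha=0$.

{\bf 3.} By \eqref{ct} and \eqref{chir}, $D(x)=0$ unless $y^{-\chi(x)}$ is a
monomial $u^l$ with $l\ge0$. Use induction on the degree of this monomial. By
\eqref{chir} and the induction hypothesis the last term of \eqref{rec} vanishes
on the whole class $x+\sum\Z v^\alpha$. So $D$ is constant on this class. By
$(*)$ we can clear the coordinates $Y_\alpha$ of $x$, in the order of
decreasing height, by subtracting multiples of the $v^\alpha$. Now step~1 gives
$D(x)=0$.
\end{proof}

The Proposition also explains the A-GKZ equations
$(\partial^{v^\alpha_+}-\partial^{v^\alpha_-}+\partial^{v^\alpha_0})F_\gamma=0$.
They say that $F_\gamma$ is orthogonal to the multiples of the three-term
Pl\"ucker relations, and this is true for every element of $H$.

\section{The function attached to a diagram}

In this Section we write down the Gelfand--Tsetlin vectors, prove the
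expansions \eqref{main} and discuss their coefficients.

\subsection{A differential functional}\label{sphi}

Fix a diagram $M$. For $q=1,\dots,n$ consider the polynomial
$$
w_q=\prod_{p=1}^{q-1}a_{[p]}^{\,m_{p,q-1}-m_{p+1,q}}\
\prod_{p=1}^{q}a_{[p-1]\cup\{q\}}^{\,m_{p,q}-m_{p,q-1}}\ \in V_{M_q}
$$
in the entries of a $q\times q$ matrix. It has degree $m_{p,q}$ in the row $p$
and degree $m_{p,q-1}$ in the column $p<q$. All its factors are
$\gl_{q-1}$-highest vectors. So $w_q$ is a $\gl_{q-1}$-highest vector of the
weight $M_{q-1}$.

Embed $GL_{q-1}$ into $GL_q$ as the upper left block. For a function $f$
holomorphic near $1\in GL_q$ put
$$
(T_qf)(h)=w_q(\partial/\partial g)f(gh)\big|_{g=1},\qquad h\in GL_{q-1}.
$$
The operator $T_q$ commutes with the action of $\gl_{q-1}$. The group $GL_0$ is
a point, so $\varphi_M=T_1T_2\cdots T_n$ is a functional. Explicitly,
\begin{equation}\label{phi}
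\varphi_M(f)=w_1(\partial/\partial g_1)\cdots w_n(\partial/\partial g_n)\,
f(g_n\cdots g_1)\big|_{g_1=\dots=g_n=1},\qquad g_q\in GL_q.
\end{equation}

\begin{lemma}\label{lG}
The polynomial $G_M=\widehat{\varphi}_M\in H$ is a Gelfand--Tsetlin vector with
the diagram $M$.
\end{lemma}

\begin{proof}
A polynomial $f\in V_{M_q}$ is homogeneous of the same degree as $w_q$, so
$(T_qf)(h)=\langle w_q,hf\rangle$. Therefore $T_q$ kills all the
$\gl_{q-1}$-components of $V_{M_q}$ except the one generated by $w_q$. Write
$h=h_-dh_+$ with $d$ diagonal and $h_-$, $h_+$ lower and upper unitriangular.
Both $h_+$ and the transpose of $h_-$ fix $w_q$, hence
$$
(T_qw_q)(h)=d^{M_{q-1}}\langle w_q,w_q\rangle
=\langle w_q,w_q\rangle\,\Delta_{M_{q-1}}(h).
$$
Since $\langle w_q,w_q\rangle>0$, the operator $T_q$ maps the remaining
component isomorphically onto $V_{M_{q-1}}$. Apply this for $q=n,\dots,1$. We
see that $\varphi_M$ is non-zero on the Gelfand--Tsetlin line of $M$ and
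vanishes on all the other lines. By \eqref{hat}, $G_M$ is non-zero and
orthogonal to the other lines of $H$. So it spans the line of $M$.
\end{proof}

We write $G_\delta=G_M$ if $\chi(\delta)=M$.

We shall also apply $\varphi_M$ to some rational functions. Call $x\in\Z^N$
\emph{admissible} if $\chi(x)_n=\lambda$ and $x_X\ge0$ for all $X$ other than
$[1],\dots,[n]$. Then $a^x(g)$ is holomorphic near $g=1$.

\begin{lemma}\label{ltr}
If $x$ is admissible and $\varphi_M(a^x)\ne0$, then $\chi(x)\preceq M$.
\end{lemma}

\begin{proof}
Put $R_q=T_{q+1}\cdots T_n$. For any admissible $x$ the functions $f_q=R_qa^x$
satisfy
\begin{equation}\label{left}
f_q(dh)=d^{M_q}f_q(h)\qquad\text{for diagonal $d\in GL_q$ near }1.
\end{equation}
For $q=n$ this is clear. To pass from $q$ to $q-1$, take a diagonal
$d\in GL_{q-1}$ and put $g'=d^{-1}gd$. Then $f_q(gdh)=d^{M_q}f_q(g'h)$. The
degrees of $w_q$ in rows and columns give
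$w_q(\partial/\partial g)=d^{-M_q}d^{M_{q-1}}w_q(\partial/\partial g')$.
Together these equalities yield \eqref{left} for $q-1$.

Now fix $q$. Let $W$ be the span of the $a^{x'}$ with $x'$ admissible and
$\chi(x')_q=\chi(x)_q$. The operators $E_{i,j}$ with $i,j\le q$ change neither
$|X|$ nor $|X\cap[q]|$, so by the Leibniz rule they preserve $W$. Since
$\varphi_M(a^x)\ne0$, the space $R_qW$ is non-zero. It consists of holomorphic
germs and is stable under $\gl_q$, so these germs do not all vanish at $1$.
Choose $x'$ as above with $(R_qa^{x'})(1)\ne0$. Computing $(R_qa^{x'})(d)$ by
\eqref{left} and by the right action of $d$, we find that $a^{x'}$ has the
$\gl_q$-weight $M_q$.

The $\gl_q$-weight of $a_X$ is the indicator vector of $X\cap[q]$. It is
dominated by $\chi(e_X)_q$, and equals $\chi(e_X)_q$ when $X=[p]$. As $x'$ is
admissible, $M_q$ is dominated by $\chi(x')_q=\chi(x)_q$.
\end{proof}

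\subsection{The expansion of $F_\delta$ in the Gelfand--Tsetlin base}

\begin{theorem}\label{t1}
Choose any shift vector $\delta_M$ for each diagram $M$. The functions
$F_{\delta_M}$ form a base of $H$, related to the base $G_M$ by a
transformation that is triangular for the order $\preceq$. For
$\delta=\delta_M$ one has
\begin{equation}\label{FG}
F_\delta=\sum_lC^l_\delta\,G_{\delta-lr},\qquad
C^l_\delta=\frac{\sum_x\CT(a^{x-\delta})\,\varphi_K(a^x)/x!}
{\sum_x\varphi_K(a^x)^2/x!},
\end{equation}
where the sum is over the $l\in\mathcal L$ for which $K=\chi(\delta-lr)$ is a
diagram.
\end{theorem}

\begin{proof}
Every diagram $M$ has a non-negative shift vector $x(M)$. Namely, take the
semistandard tableau with $m_{p,q}$ entries $\le q$ in the row $p$, and let
$x(M)_X$ be the number of its columns equal to $X$. Consider two square
matrices indexed by diagrams:
$$
U_{K,M}=\langle A^{x(K)},F_{\delta_M}\rangle=\CT a^{x(K)-\delta_M},\qquad
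U'_{K,M}=\langle A^{x(K)},G_M\rangle=\varphi_M(a^{x(K)}).
$$
By \eqref{ct} and Lemma \ref{ltr} both are triangular, that is, their entries
vanish unless $K\preceq M$. Moreover $U_{M,M}=1$. So the $F_{\delta_M}$ are
independent, and their number is $\dim H$. The matrix that expresses the base
$G_M$ through them is $U^{-1}U'$. It is triangular, hence so is its inverse.

Since the $G_K$ are orthogonal, we conclude that
$$
F_\delta=\sum_{K\preceq M}
\frac{\langle F_\delta,G_K\rangle}{\langle G_K,G_K\rangle}\,G_K .
$$
Writing out the scalar products by \eqref{hat} gives \eqref{FG}.
\end{proof}

\begin{cor}\label{cgram}
Let $f_1,\dots,f_m$ be the functions $F_{\delta_K}$ for all diagrams
$K\preceq M$, with $f_m=F_{\delta_M}$. Then $G_M$ is a non-zero multiple of
$$
\det\begin{pmatrix}
\langle f_1,f_1\rangle&\dots&\langle f_1,f_m\rangle\\
\vdots&&\vdots\\
\langle f_{m-1},f_1\rangle&\dots&\langle f_{m-1},f_m\rangle\\
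f_1&\dots&f_m
\end{pmatrix}.
$$
\end{cor}

\begin{proof}
The determinant lies in the span of the $G_K$ with $K\preceq M$. It is
orthogonal to $f_1,\dots,f_{m-1}$, which span the same space as the $G_K$ with
$K\prec M$. The coefficient of $f_m$ is a Gram determinant of independent real
polynomials, so it is non-zero.
\end{proof}

\subsection{The expansion of a Gelfand--Tsetlin vector}

Let $\mathcal K$ be the finite set of arrays $K$ with $K_n=\lambda$ for which
$y^K$ has no negative exponents. For $K\in\mathcal K$ formula \eqref{gauss}
presents $y(g)^K$ as $a^x(g)$ with an admissible $x$ that depends linearly on
$K$. By \eqref{lead}, $\chi(x)=K$.

\begin{theorem}\label{t2}
For every shift vector $\delta$ of a diagram $M$ one has
\begin{equation}\label{GF}
G_\delta=\sum_{l\in\mathcal L}S^l_\delta\,F_{\delta-lr},\qquad
S^l_\delta=\sum_{K\in\mathcal K}\varphi_M\big(y(g)^K\big)\,
\CT\big(y^{-K}a^{\delta-lr-\bar v}\big).
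\end{equation}
Only finitely many of the functions $F_{\delta-lr}$ are non-zero.
\end{theorem}

\begin{proof}
Put $\Phi=\sum_{K\in\mathcal K}\varphi_M(y(g)^K)\,y^{-K}$. For $f\in V$ the
polynomial $f(y)$ is a combination of the $y^K$ with $K\in\mathcal K$, and
$f(g)=f(y(g))$. Hence
$$\varphi_M(f)=\CT(\Phi f).$$
By Lemma \ref{ltr} only arrays $K\preceq M$ occur in $\Phi$. So
$a^\delta\Phi\in\C[[u]]$ by \eqref{ord} and \eqref{lead}. By \eqref{simple} the
series $a^{r^\alpha}$ with simple $\alpha$ are formal coordinates in
$\C[[u]]$. Expand in these coordinates:
\begin{equation}\label{taylor}
a^\delta\Phi=\sum_{l\in\mathcal L}S^l_\delta\,a^{lr}.
\end{equation}
Multiplying by $a^{-\delta}f$ and taking constant terms we get
$\varphi_M=\sum_lS^l_\delta\,\psi_{\delta-lr}$ on $V$. Here
$\psi_{\delta-lr}=0$ unless $K\preceq\chi(\delta-lr)$ for some
$K\in\mathcal K$, which leaves finitely many $l$. Proposition \ref{pct} and
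Lemma \ref{lG} turn this equality into the required expansion.

It remains to find the coefficients in \eqref{taylor}. In one variable, the
constant term of $u^m(1-u)^{-m-1}$ is $1$ for $m=0$ and $0$ for any other
integer $m$: all the exponents are positive if $m>0$ and negative if $m<0$. By
\eqref{simple}, for $l,l'\in\mathcal L$ the number $\CT a^{(l'-l)r-\bar v}$ is
therefore $1$ if $l'=l$ and $0$ otherwise. Thus
$S^l_\delta=\CT(\Phi\,a^{\delta-lr-\bar v})$, as stated.
\end{proof}

\subsection{The coefficients are hypergeometric constants}

Any single number is a value of some Horn series. We therefore use a definition
that is uniform in the parameters.

\begin{definition}
A number depending on integer parameters $\nu$ is a \emph{hypergeometric
constant} if it is a finite sum $\sum_t\eta(\nu,t)$ of the following kind. The
integer vector $t$ is subject to affine linear equations and inequalities in
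$(\nu,t)$. The term $\eta$ is a product of factors $(-1)^\ell$,
$(\ell!)^{\pm1}$ and $\binom{\ell}{\ell'}$, where $\ell,\ell'$ are integer
affine forms in $(\nu,t)$. The number of indices, the constraints and the list
of factors depend only on $n$.
\end{definition}

In coordinates $\tau$ on the shifted lattice defined by the equations, the
ratios of neighbouring terms are rational functions of $\tau$. So such a number
is the value of the terminating Horn series $\sum\eta\,\zeta^\tau$ at
$\zeta=(1,\dots,1)$.

\begin{propos}\label{phyp}
The coefficient $S^l_\delta$ in \eqref{GF}, the numerator and the denominator
of $C^l_\delta$ in \eqref{FG}, and the products
$\langle F_\gamma,F_\delta\rangle$ are hypergeometric constants.
\end{propos}

\begin{proof}
Write a non-zero polynomial with integer coefficients as
$Q=\pm z^{b_0}(1+\sum_i\varepsilon_iz^{b_i})$, where $\varepsilon_i=\pm1$ and
the Laurent monomials $z^{b_i}$ may repeat. Then
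\begin{equation}\label{mult}
Q^e=(\pm1)^e\sum_{t\ge0}\binom{e}{|t|}\frac{|t|!}{t!}\,\varepsilon^t\,
z^{eb_0+\sum t_ib_i},\qquad |t|=\sum t_i.
\end{equation}
For $e\ge0$ one may impose $|t|\le e$. If the $z^{b_i}$ are monomials of
positive degree in the variables of a power series ring, then \eqref{mult}
holds for all $e\in\Z$, and each monomial comes from finitely many $t$.

Apply \eqref{mult} to the minors $a_X(y)$, taking the diagonal term as
$z^{b_0}$. The extraction of a coefficient imposes linear equations on the
indices. So $\CT(y^{-K}a^x)$ is a hypergeometric constant in $(K,x)$.

Next put $g_q=1+z_q$ in \eqref{phi}. For admissible $x$,
$$
\varphi_M(a^x)=\Big\langle\prod_qw_q(z_q),\
\prod_Xa_X\big((1+z_n)\cdots(1+z_1)\big)^{x_X}\Big\rangle .
$$
Both arguments are products of powers of polynomials that depend only on $n$,
with exponents linear in $(M,x)$. Negative exponents occur only for $X=[p]$,
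where the polynomial has the constant term $1$ and we take $b_0=0$. Expand all
the powers by \eqref{mult}. The scalar product equates the exponents on the two
sides and multiplies by their factorials. So $\varphi_M(a^x)$ is a
hypergeometric constant in $(M,x)$.

Each number in the statement is a sum of products of two constants of these
kinds, taken over the integer points $x$ or $K$ of a polytope with linear
constraints. Such a sum again has the required form.
\end{proof}

The denominator in \eqref{FG} is $\langle G_K,G_K\rangle$. It depends only on
the diagram $K$, and it disappears from \eqref{FG} if the Gelfand--Tsetlin
vectors are normalized as $G_K/\langle G_K,G_K\rangle$.

\subsection{The case of $\gl_3$ and the coefficients of \cite{A1}}\label{sex}

This Section is not used in the proofs above. It shows that the coefficients
had to be changed.

For $n=3$ one has $k=1$, $v=e_1+e_{23}-e_2-e_{13}$ and
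$r=e_3+e_{12}-e_1-e_{23}$. The series given for $C^l_\delta$ in
\cite[Theorem 5]{A1} is
$$
\sum_{s\ge0,\ t\in\Z}\frac{c(s+l,t)\,c(s,t)}{(\delta-(l+s)r+tv)!}
=\langle F_\delta,F_{\delta-lr}\rangle .
$$
Take the diagram with the rows $(5,2,0)$, $(3,2)$, $(3)$. Its shift vectors are
$\delta=e_1+2e_3+2e_{12}+bv$ with $b\in\Z$. Put $f_l=F_{\delta-lr}$. Then $f_1$
and $f_2$ correspond to the diagrams with the middle rows $(4,1)$ and $(5,0)$,
and $f_l=0$ for $l>2$. Let $\mathsf x=A_1A_{23}$, $\mathsf y=A_2A_{13}$,
$\mathsf z=A_3A_{12}$. By \eqref{F} the coefficients of $A^x/x!$ in the $f_l$
are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
A^x&A_1\mathsf x^2&A_1\mathsf{xy}&A_1\mathsf y^2&A_1\mathsf{xz}&
A_1\mathsf{yz}&A_1\mathsf z^2\\
x!&12&2&4&2&1&4\\ \hline
f_0&\binom{b-1}2&\binom b2&\binom{b+1}2&b-1&b&1\\
f_1&b-1&b&b+1&1&1&0\\
f_2&1&1&1&0&0&0
\end{array}
$$
For $c_{ij}=\langle f_i,f_j\rangle$ this gives
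\begin{gather*}
12c_{22}=10,\qquad 12c_{12}=10b+2,\qquad 12c_{11}=10b^2+4b+22,\\
12c_{02}=5b^2-3b+1,\qquad 12c_{01}=5b^3-2b^2+22b-7 .
\end{gather*}

With the coefficients of \cite{A1}, each of the two equalities \eqref{main}
determines three vectors $G_0,G_1,G_2$, and $f_1$ lies in the span of $G_1$ and
$G_2$. If they were Gelfand--Tsetlin vectors, we would have
$\langle G_0,f_1\rangle=0$. The first equality reads
$f_i=\sum_{j\ge i}c_{ij}G_j$ and gives
$$
\langle G_0,f_1\rangle
=\frac{c_{12}(c_{01}c_{12}-c_{02}c_{11})}{c_{00}c_{11}c_{22}}
=\frac{c_{12}\,(3b^2+b-1)}{4\,c_{00}c_{11}c_{22}} .
$$
The second one, with the coefficients \eqref{printed}, gives
$$
\langle G_0,f_1\rangle=-\frac{c_{02}\,c_{12}}{c_{00}\,c_{22}} .
$$
Neither number vanishes for an integer $b$. Since $\pi$ is injective on $H$,
the formulas also fail for functions on the group.

\begin{remark}
For $b=0$ formula \eqref{printed} gives a multiple of
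$f_0+\frac7{22}f_1-\frac1{10}f_2$. Corollary \ref{cgram} gives a multiple of
$$
f_0+\tfrac13f_1-\tfrac16f_2=\tfrac1{24}A_1\big((\mathsf x-\mathsf y)^2
-8(\mathsf x-\mathsf y)\mathsf z+6\mathsf z^2\big).
$$
The operator $E_{1,2}$ kills $A_1$, $\mathsf x-\mathsf y$ and $\mathsf z$. So
the last polynomial is a $\gl_2$-highest vector of the weight $(3,2)$, as the
diagram requires.
\end{remark}

\end{document}
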